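# The Gibbs paradox of the first kind in interacting gases of non-identical particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a gas of $N$ distinguishable particles is partitioned, a naive calculation finds an entropy decrease. For an ideal gas, Peters traced this Gibbs paradox of the first kind (GP1) to the neglected entropy of the particle composition, which is $Nk\ln2$ to leading order. Once non-identical particles interact, the compositions are no longer equally probable, and their entropy cannot be found by counting. The present paper determines this entropy for dilute classical and quantum gases in which every particle has its own mass and every pair its own short-range potential, hard cores included. For mirror-image halves it equals $k(N\ln2+\frac12\ln\det R)$ up to $O(1/N)$, where $R$ is the correlation matrix of the sides on which the particles are found. The determinant term is bounded, and up to $O(N^{-1/3})$ it is fixed by the bulk virial coefficients. The work of inserting the partition is shown to be $O(N^{2/3})$. Unequal compartments are covered as well.

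## 1. Introduction, motivation, and outline

If the two parts of a partitioned gas of distinguishable particles are assigned their textbook entropies, the sum falls short of the entropy of the undivided gas. Peters [1, 2] calls this conflict with the second law the Gibbs paradox of the first kind (GP1). With a gas of isotopically distinct fullerenes, he showed that it also occurs in quantum mechanics. His resolution rests on the *particle composition* of a subsystem, that is, the set of particles it contains. The composition is random, which adds to the entropy of each subsystem. The two compositions are also complementary, which makes the total entropy non-additive.

The gas in [1] is ideal, and its particles have equal one-particle partition functions. The particle numbers of the halves are fixed, the paradoxical term cancels in Stirling's approximation, and the work of inserting the partition is assumed to be negligible. Above all, the compositions are equally probable, so that their entropy is the logarithm of a binomial coefficient.

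Later treatments have removed some of these restrictions. Murashita and Ueda [3] obtain the Gibbs factorial from a fluctuation theorem. Sasa, Hiura, Nakagawa and Yoshida [4] obtain it from the quasi-static work for finite interacting systems, including binary mixtures (see also [5]). Zhang [6] decomposes the entropy much as in [1] and notes that the decomposition survives interactions. These arguments use the invariance of the Hamiltonian under permutations of particles of the same species. Warren [7] and Frenkel [8] discuss polydisperse systems, but their concern is the extensive part of the free energy.

Non-identical particles generally differ in their masses and forces, and then no permutation symmetry is available. To the author's knowledge, the Shannon entropy $H$ of the composition has not been determined in this situation. For a dilute gas cut into mirror-image halves, the present paper proves three statements:

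1. $H=N\ln2+\frac12\ln\det R+O(1/N)$. Thus pair correlations determine $H$ up to a vanishing error.
2. $H=N\ln2-D+O(N^{-1/3})$, where $D$ is a bounded, non-negative, explicit function of the bulk virial coefficients. In particular, interactions produce no volume term, no surface term and no logarithmic term in $H$.
3. The work of insertion is $O(N^{2/3})$. This establishes the assumption made in [1], and extends it to interacting particles.

Section 2 demonstrates the GP1 for interacting particles, and section 3 resolves it. Both sections are elementary extensions of [1], and they identify $H$ as the quantity to be calculated. Sections 4 and 5 contain the new results, for compartments of any fixed volume ratio. The cluster estimates on which they depend are proved in the appendices.

**Remark:**

⋆ A term $\frac12\ln\det R$ appears as a formal resummation of loop diagrams in the small-correlation expansion of Sessak and Monasson for Ising spins [9]. Related determinants occur in Laplace approximations for sums of independent vectors [10]. Correlations of order $1/N$ in closed fluids go back to Lebowitz and Percus [11]. The treatment of the canonical ensemble as a polymer system follows Pulvirenti and Tsagkarogiannis [12].

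## 2. Demonstration of the GP1 for interacting particles

Consider $N$ pairwise non-identical particles, classical or quantum, in contact with a reservoir at temperature $T$. Particle $i$ has mass $m_i$ and thermal wavelength
$$\lambda_i=(2\pi\hbar^2/m_ikT)^{1/2}\le\lambda .$$
Its internal structure is decoupled from its translational motion and has an arbitrary partition function $z_i(T)$.

Particles $i$ and $j$ interact through a potential $v_{ij}(r)$ which vanishes for $r>a$. It may equal $+\infty$ on a closed set of distances (a hard core), and it is measurable and locally bounded elsewhere. The potentials are assumed stable: there is a $u\ge0$ such that
$$\sum_{i<j,\ i,j\in A}v_{ij}(|\mathbf r_i-\mathbf r_j|)\ge-u|A| \tag{1}$$
for every set $A$ of particles and all positions. No relation between different $v_{ij}$ is assumed.

The gas $\mathbb S_0$ fills a bounded open convex vessel $\Lambda_0$ of volume $V_0=V$. A plane partition divides the vessel into compartments $\Lambda_1$ and $\Lambda_2$ with volumes $V_s=x_sV$, where $x_1,x_2>0$ and $x_1+x_2=1$. All walls are impenetrable (Dirichlet conditions in the quantum case), and particles on opposite sides of the partition do not interact.

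Let $Z_s(\zeta)$, $E_s(\zeta)$ and $S_s(\zeta)=k\ln Z_s(\zeta)+E_s(\zeta)/T$ be the canonical partition function, energy and entropy of the set $\zeta$ of particles in $\Lambda_s$. The symbols $Z_0,E_0,S_0$ without argument refer to all $N$ particles in $\Lambda_0$.

The partition is inserted quasi-statically, which means that the gas, including its composition, stays in equilibrium until the partition is sealed. The subsystem $\mathbb S_1$ then has the composition $\zeta$, and $\mathbb S_2$ the complementary composition $\zeta^c$, with probability
$$P(\zeta)=\frac{Z_1(\zeta)Z_2(\zeta^c)}{Z_{1+2}},\qquad Z_{1+2}=\sum_\zeta Z_1(\zeta)Z_2(\zeta^c). \tag{2}$$
The sum runs over all $2^N$ subsets, so the particle numbers are not fixed. Averages over $P$ are written $\langle\cdot\rangle$. The work of insertion and the entropy change of the reservoir are
$$W=kT\ln\frac{Z_0}{Z_{1+2}},\qquad \Delta S_{\rm res}=\frac{W+E_0-\langle E_1(\zeta)+E_2(\zeta^c)\rangle}{T}. \tag{3}$$

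The naive calculation assigns to each subsystem the entropy of the particles which it happens to contain, and adds the two. On average, it finds the total entropy change
$$\langle S_1(\zeta)+S_2(\zeta^c)\rangle-S_0+\Delta S_{\rm res}=k\langle\ln P(\zeta)\rangle=-kH, \tag{4}$$
where
$$H=-\sum_\zeta P(\zeta)\ln P(\zeta) \tag{5}$$
will be called the *composition entropy*. Equation (4) is exact and includes the work. It violates the second law whenever more than one composition is possible.

## 3. Origin and resolution of the GP1

Let $\varrho_s(\zeta)$ be the canonical state of the particles $\zeta$ in $\Lambda_s$. The states of the partitioned gas and of its first subsystem are
$$\varrho_{1+2}=\bigoplus_\zeta P(\zeta)\,\varrho_1(\zeta)\otimes\varrho_2(\zeta^c),\qquad \varrho_1=\bigoplus_\zeta P(\zeta)\,\varrho_1(\zeta),$$
and similarly for $\varrho_2$. States with different compositions have orthogonal supports. Their mixtures therefore have the entropies
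$$S_1=\langle S_1(\zeta)\rangle+kH,\qquad S_2=\langle S_2(\zeta^c)\rangle+kH,$$
$$S_{1+2}=\langle S_1(\zeta)+S_2(\zeta^c)\rangle+kH. \tag{6}$$
Together with (4), this gives
$$S_{1+2}-S_0+\Delta S_{\rm res}=0,\qquad S_1+S_2-S_{1+2}=kH. \tag{7}$$

The first equation resolves the GP1. The second shows that one number, $kH$, is at once the size of the false entropy decrease, the entropy of the composition, and the mutual information of the subsystems. These are the two effects of [1], written for an arbitrary distribution $P$.

**Remark:**

⋆ For an ideal gas in mirror-image halves, (2) is uniform and $H=N\ln2$, whatever the masses and internal spectra. With interactions, $H$ can be far smaller. Take two classes of classical particles, with no forces within a class and a hard core between the classes. If the core diameter lies between the diameter of a half and that of the vessel, only two compositions are possible, and $H=\ln2$. Some restriction on the gas is therefore needed in what follows.

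## 4. Composition entropy of a dilute gas

The density and the relative size of the surface are measured by
$$\varepsilon=\frac{Na^3}{V},\qquad \eta=\frac{a\,(|\partial\Lambda_1|+|\partial\Lambda_2|)}{V}. \tag{8}$$
At fixed density and shape, $\eta$ is proportional to $N^{-1/3}$. For $\varepsilon\le1$, the isoperimetric inequality gives
$$\varepsilon/N\le\varepsilon N^{-1/2}\le(\varepsilon/N)^{1/3}\le\eta. \tag{9}$$
From here on, $C$ denotes positive constants which may change from line to line. These constants, and those implied by $O(\cdot)$, depend only on $u/kT$, $\lambda/a$ and $x_1$.

Put $\sigma_i=1$ if $i\in\zeta$ and $\sigma_i=0$ otherwise, and define
$$p_i=\langle\sigma_i\rangle,\qquad \Gamma_{ij}=\langle\sigma_i\sigma_j\rangle-p_ip_j,\qquad R_{ij}=\frac{\Gamma_{ij}}{\sqrt{\Gamma_{ii}\Gamma_{jj}}}.$$
Let $h(p)=-p\ln p-(1-p)\ln(1-p)$.

**Theorem 1.** *There are $\varepsilon_0,\eta_0>0$, depending only on $u/kT$, $\lambda/a$ and $x_1$, such that for $\varepsilon\le\varepsilon_0$ and $\eta\le\eta_0$*
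$$H=\sum_{i=1}^Nh(p_i)+\frac12\ln\det R+O\!\left(\frac{\varepsilon^3}{N}\right). \tag{10}$$
*Moreover,*
$$p_i=x_1+O(\eta),\qquad |W|\le CkT\eta N. \tag{11}$$

For mirror-image halves, $p_i=\frac12$ by symmetry, and the sum in (10) is exactly $N\ln2$.

*Proof.* For a set $J$ of particles and $i\notin J$, let $g_i(\sigma_J)$ be the conditional probability of $\sigma_i=1$ given the $\sigma_j$ with $j\in J$. Write $\Delta_jf=f|_{\sigma_j=1}-f|_{\sigma_j=0}$. Appendix C proves (11), together with the bounds
$$\frac1C\le g_i(\sigma_J)\le1-\frac1C,\qquad |\Delta_jg_i(\sigma_J)|\le\frac\kappa N,\qquad |\Delta_j\Delta_lg_i(\sigma_J)|\le\frac{\kappa^2}{N^2}. \tag{12}$$
Here $\kappa=C\varepsilon$, and $j,l$ are distinct elements of $J$. It remains to deduce (10) from (12).

Wu's Poincaré inequality ([13], theorem 2.1) has the following form for binary variables. Suppose that, with $J$ the set of all particles other than $i$, one has $\sum_j\max|\Delta_jg_i|\le\kappa<1$ for every $i$. Then $(1-\kappa)\operatorname{Var}f$ is at most the sum over $j$ of the mean conditional variance of $f$ given all variables other than $\sigma_j$. For $\kappa\le\frac12$, this yields
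$$\operatorname{Var}f\le\frac12\sum_j\langle(\Delta_jf)^2\rangle. \tag{13}$$

Consider $y=g_i(\sigma_J)-p_i$, which has mean zero. Apply (13) first to $y$ and then to $y^2$, using $|\Delta_jy^2|\le2|y|\kappa/N+\kappa^2/N^2$. This gives
$$\langle y^2\rangle\le\kappa^2/N,\qquad \langle y^4\rangle\le C\kappa^4/N^2. \tag{14}$$
Next, split off a linear part:
$$y=\sum_{j\in J}\langle\Delta_jy\rangle(\sigma_j-p_j)+\tilde y.$$
The remainder $\tilde y$ has mean zero, and $\Delta_j\tilde y=\Delta_jy-\langle\Delta_jy\rangle$ for $j\in J$. By (12) and (13), $\operatorname{Var}(\Delta_jy)\le\kappa^4/N^3$. A second application of (13) gives
$$\langle\tilde y^2\rangle\le\kappa^4/N^2. \tag{15}$$

Now reveal the variables in the order $1,\dots,N$. Abbreviate $g_i=g_i(\sigma_1,\dots,\sigma_{i-1})$ and $y_i=g_i-p_i$. For fixed $i$, the quantities $Y_j=g_i(\sigma_1,\dots,\sigma_j)-p_i$ with $0\le j<i$ form a martingale from $Y_0=0$ to $Y_{i-1}=y_i$. Its increments are $\alpha_j(\sigma_j-g_j)$, where $\alpha_j=\Delta_jY_j$ depends only on $\sigma_1,\dots,\sigma_{j-1}$. Hence
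$$\langle y_i^3\rangle=\sum_{j<i}\Big[3\big\langle Y_{j-1}\,\alpha_j^2g_j(1-g_j)\big\rangle+\big\langle\alpha_j^3(\sigma_j-g_j)^3\big\rangle\Big].$$

By (12), all first differences of $\alpha_j^2g_j(1-g_j)$ are bounded by $2\kappa^3/N^3$. Its standard deviation is therefore at most $2\kappa^3N^{-5/2}$. Since $Y_{j-1}$ has mean zero and obeys (14), the first average is $O(\kappa^4/N^3)$. The second is $O(\kappa^3/N^3)$. Thus
$$|\langle y_i^3\rangle|\le C\kappa^3/N^2. \tag{16}$$

The chain rule for entropy reads $H=\sum_i\langle h(g_i)\rangle$. Expand $h$ about $p_i$ to third order. The remainder is $O(y_i^4)$ by the first bound in (12), so (14) and (16) give
$$H=\sum_ih(p_i)-\sum_i\frac{\langle y_i^2\rangle}{2\Gamma_{ii}}+O(\kappa^3/N). \tag{17}$$

Finally, let $\hat y_i$ be the orthogonal projection of $\sigma_i-p_i$ onto the span of the $\sigma_j-p_j$ with $j<i$. Gram–Schmidt orthogonalization gives
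$$\det R=\prod_i\left(1-\frac{\langle\hat y_i^2\rangle}{\Gamma_{ii}}\right).$$
Because $\sigma_i-g_i$ is orthogonal to that span, $\hat y_i$ is also the projection of $y_i$. By (15),
$$0\le\langle y_i^2\rangle-\langle\hat y_i^2\rangle\le\kappa^4/N^2.$$
Taking logarithms and using (14), one finds
$$\ln\det R=-\sum_i\frac{\langle y_i^2\rangle}{\Gamma_{ii}}+O(\kappa^4/N).$$
With (17), this proves (10). ∎

**Remarks:**

⋆ By (11), the work is smaller than the paradoxical term $kTH$ by a factor $O(N^{-1/3})$. Since $S_{1+2}-S_0=-\partial W/\partial T$, the entropy change of the gas alone is also of surface order when averaged over a fixed temperature interval in the dilute regime.

⋆ Formula (10) also holds if $\sigma_i$ records the side on which particle $i$ is found by a position measurement in the *unpartitioned* gas. In appendix A, take for $\nu_i^s$ the normalized measure of the paths in $\Lambda_0$ which start in $\Lambda_s$, and leave the interactions unscreened. The bound (A.5) still applies, and it is all that the derivation of (12) requires.

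## 5. Composition entropy from the virial expansion

The matrix $R$ refers to a particular vessel and partition. Its determinant, however, is asymptotically a bulk quantity.

For a set $X$ of $n\ge2$ particles, define the virial coefficient
$$\beta_X=\lim_{V\to\infty}V^{n-1}\sum_{J\subset X}(-1)^{n-|J|}\ln Z_0(J), \tag{18}$$
where the vessel is dilated. Appendix C shows that the limit exists and is independent of the shape. It also shows that
$$\ln Z_0=\sum_i\ln\frac{z_iV}{\lambda_i^3}+\sum_X\beta_XV^{1-|X|}+O(\eta N). \tag{19}$$
For pairs, $\beta_{\{i,j\}}=-2B_{ij}$, where $B_{ij}$ is the usual second virial coefficient. Define
$$K_{ij}=\sum_{X\supset\{i,j\}}\beta_XV^{1-|X|}\quad(i\ne j),\qquad K_{ii}=0,\qquad M=(1-K)^{-1}. \tag{20}$$

These matrices have a familiar meaning. Regard each particle as a species of density $\rho_i=1/V$. By (19), the excess free-energy density is $-kT\sum_X\beta_X\prod_{i\in X}\rho_i$. Its second derivatives, multiplied by $-\sqrt{\rho_i\rho_j}/kT$, are the $K_{ij}$. Thus $M$ is the Ornstein–Zernike expression for the matrix of partial structure factors at zero wave vector [14].

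**Theorem 2.** *Under the assumptions of theorem 1,*
$$H=\sum_{i=1}^Nh(p_i)-D+O(\varepsilon^2\eta),\qquad D=\frac12\operatorname{tr}\,(M-1-\ln M). \tag{21}$$
*The deficit $D$ satisfies $0\le D\le C\varepsilon^2$. It depends neither on the shape of the vessel nor on the position of the partition.*

*Proof.* Let $\bar g_i$ be the conditional probability of $\sigma_i=1$ given all other variables. Put $G_{ij}=\langle\Delta_j\bar g_i\rangle$ for $j\neq i$ and $G_{ii}=0$. Appendix D shows that
$$|K_{ij}|\le C\varepsilon/N,\qquad G_{ij}=K_{ij}+O(\varepsilon\eta/N). \tag{22}$$
Below, $\|\cdot\|_2$ denotes the Hilbert–Schmidt norm.

For $i\ne j$, one has $\Gamma_{ij}=\Gamma_{jj}\Delta_jg_i(\sigma_j)$. By (12), the operator norm of $\Gamma$ is therefore at most 1, and $\|R-1\|_2\le C\varepsilon$.

Let $\tilde y_i$ be the remainder in (15) for $y=\bar g_i-p_i$. For $l\ne i$, the variable $\sigma_i-\bar g_i$ is uncorrelated with $\sigma_l$. Hence
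$$[(1-G)\Gamma]_{il}=\langle\tilde y_i\sigma_l\rangle\qquad(l\ne i).$$
The bound on $\Gamma$ and the Cauchy–Schwarz inequality imply
$$\sum_l\langle\tilde y_i\sigma_l\rangle^2\le\langle\tilde y_i^2\rangle\le\kappa^4/N^2.$$
On the diagonal, $[(1-G)\Gamma]_{ii}=\Gamma_{ii}+O(\kappa^2/N)$. Together with (9), these estimates give
$$\|(1-G)\Gamma-\operatorname{diag}\Gamma\|_2\le C\varepsilon^2N^{-1/2}\le C\varepsilon\eta.$$

Multiply on both sides by $(\operatorname{diag}\Gamma)^{-1/2}$, and use (22) and $\Gamma_{ii}=x_1x_2+O(\eta)$. The result is $\|(1-K)R-1\|_2\le C\varepsilon\eta$. Since $\|K\|_2\le C\varepsilon\le\frac12$ for small $\varepsilon_0$, it follows that
$$\|R-M\|_2\le C\varepsilon\eta,\qquad \|M-1\|_2\le C\varepsilon. \tag{23}$$

The function $\psi(Y)=\frac12\operatorname{tr}(Y-1-\ln Y)$ of a positive matrix $Y$ is non-negative and has the gradient $\frac12(1-Y^{-1})$. On the segments joining $1$, $R$ and $M$, this gradient has Hilbert–Schmidt norm at most $C\varepsilon$. Consequently,
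$$0\le\psi(M)\le C\varepsilon^2,\qquad \psi(R)=\psi(M)+O(\varepsilon^2\eta).$$
Finally, $\psi(R)=-\frac12\ln\det R$ because $\operatorname{tr}R=N$. Equations (9) and (10) now yield (21). ∎

**Remarks:**

⋆ By (C.1) and (C.2), $K_{ij}=-2B_{ij}/V+O(\varepsilon^2/N)$. Since $D=\frac14\operatorname{tr}K^2+O(\varepsilon^3)$,
$$D=\frac1{V^2}\sum_{i\ne j}B_{ij}^2+O(\varepsilon^3). \tag{24}$$
The deficit involves the mean *square* of the second virial coefficients. It is therefore present even if attractions and repulsions cancel in the second-order correction to the pressure. For classical hard spheres of diameters $d_i$, one has $B_{ij}=\pi(d_i+d_j)^3/12$. Hence $D$ does not vanish in the thermodynamic limit at small positive density.

⋆ Suppose that all masses and all potentials agree, as in an interacting version of the fullerene gas of [1]. Then $\beta_X=\beta_n$ depends only on $n=|X|$. At fixed $\rho=N/V$, one eigenvalue of $K$ tends to $\sum_{n\ge2}\beta_n\rho^{n-1}/(n-2)!$, while the other $N-1$ are $O(1/N)$. By (19), that sum equals $1-1/\chi$, where $\chi$ is the isothermal compressibility divided by its ideal-gas value. For mirror-image halves, therefore,
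$$\lim_{N\to\infty}(H-N\ln2)=-\tfrac12(\chi-1-\ln\chi). \tag{25}$$

⋆ The theorems are restricted to low density, and no attempt has been made to optimize $\varepsilon_0$. They make no statement about phase coexistence, or about gases containing identical bosons or fermions.

## 6. Summary

In sections 2 and 3, the false entropy decrease of the GP1 was identified with the composition entropy $kH$ for arbitrary interactions, with the work of insertion included. In section 4, $H$ was determined up to $O(1/N)$ for a dilute classical or quantum gas without any permutation symmetry, and the work was shown to be of surface order. In section 5, the contribution of the correlations was expressed through the bulk virial coefficients. For mirror-image halves, Peters' value $Nk\ln2$ survives the interactions up to the bounded correction $-kD$, which is given by (21).

## Appendix A

This appendix represents the partition functions by cluster weights and estimates those weights.

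By the Feynman–Kac formula [15], particle $i$ is described by a closed path $\gamma_i(t)=\mathbf r_i+\omega_i(t)$ with $0\le t\le1$. The shape $\omega_i$ is a Brownian bridge from 0 to 0 whose Cartesian components have variance $\lambda_i^2t(1-t)/2\pi$. In the classical case, $\omega_i=0$. There are no exchange terms, because the particles are non-identical.

Let $\mu_i$ be the product of $d\mathbf r_i$ and the law of $\omega_i$. Let $V_i^s$ be the $\mu_i$-measure of the paths contained in $\Lambda_s$, and $\nu_i^s$ the normalized restriction of $\mu_i$ to these paths. Put
$$U_{ij}=\frac1{kT}\int_0^1v_{ij}(|\gamma_i(t)-\gamma_j(t)|)\,dt,$$
with $U_{ij}=\infty$ if the hard core is touched. Then
$$Z_s(J)=Q_J\prod_{i\in J}\frac{z_iV_i^s}{\lambda_i^3},\qquad Q_J=\int\exp\Big(-\sum_{i<j,\ i,j\in J}U_{ij}\Big)\prod_{i\in J}d\nu_i, \tag{A.1}$$
with $\nu_i=\nu_i^s$. The integral $Q_J$ will also be used with other probability measures $\nu_i$. When the partition is present, $U_{ij}$ is set to zero for paths in different compartments. This preserves the stability bound inherited from (1).

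The Mayer expansion gives
$$Q_J=\sum_{\text{partitions of }J}\ \prod_{\text{blocks }A}w(A),\qquad w(A)=\int\Psi_A\prod_{i\in A}d\nu_i. \tag{A.2}$$
Here $\Psi_A$ is the sum of $\prod_{ij}(e^{-U_{ij}}-1)$ over the connected graphs on $A$, and $w(A)=1$ for a single particle.

Let $n=|A|\ge2$. The tree-graph inequality of Procacci and Yuhjtman [16], in the form of theorem 1 of [17], states the following. If the sum of the $U_{ij}$ within every subset $A'\subset A$ is at least $-|A'|u/kT$, then
$$|\Psi_A|\le e^{nu/kT}\sum_{\text{trees on }A}\ \prod_{ij}\big(1-e^{-|U_{ij}|}\big). \tag{A.3}$$
Infinite values of $U_{ij}$ are included by a limit.

To control hard cores (compare [18]), let $\ell_i$ be the least number of closed time intervals covering $[0,1]$ such that, on each of them, $\omega_i$ stays in some ball of radius $a$. Writing $\mathbb E$ for the average over shapes, one has
$$\mathbb E\,e^{2\ell_i}\le C. \tag{A.4}$$

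To see this, it suffices by scaling to take $\lambda_i=\lambda$. The number $\ell_i$ is at most the sum of the corresponding numbers $\ell',\ell''$ for the two halves of $[0,1]$. These have the same law by time reversal, so $\mathbb Ee^{2\ell_i}\le\mathbb Ee^{4\ell'}$. On $[0,\frac12]$, the law of the bridge has density at most $2^{3/2}$ with respect to that of Brownian motion. For Brownian motion, the successive times $\tau$ needed to move a distance $a$ are independent, identically distributed and positive. Therefore
$$\operatorname{Prob}(\ell'>q)\le e^\theta(\mathbb Ee^{-\theta\tau})^q$$
for every $\theta>0$. Choosing $\theta$ with $\mathbb Ee^{-\theta\tau}\le e^{-5}$ proves (A.4).

A path has diameter at most $2a\ell_i$. In a convex set, the boundary layer of thickness $d$ has volume at most $d$ times the surface area. Hence $V_i^s=V_s(1+O(\eta))$. Choose $\eta_0$ so small that $V_i^s\ge V_s/2$.

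For two paths, the time axis splits into at most $\ell_i+\ell_j-1\le\ell_i\ell_j$ intervals, on each of which $\omega_i-\omega_j$ stays in a ball of radius $2a$. Thus $U_{ij}\ne0$ confines $\mathbf r_i-\mathbf r_j$ to a set of volume at most $36\pi a^3\ell_i\ell_j$.

Fix the shapes and one base point $\mathbf r_{i_0}$, and integrate each tree in (A.3) from its leaves. Cayley's formula for weighted trees gives
$$\int|\Psi_A|\prod_{i\ne i_0}d\mathbf r_i\le e^{nu/kT}(36\pi a^3)^{n-1}\Big(\prod_{i\in A}\ell_i\Big)\Big(\sum_{i\in A}\ell_i\Big)^{n-2}.$$
By (A.4) and the inequality $y^q\le q!\,e^y$, the average of the right-hand side is at most $(n-2)!\,(Ca^3)^{n-1}$. This remains true, with a larger $C$, if one more factor $\sum_i\ell_i$ is inserted.

Define the cluster integral in infinite space by $b(A)=\mathbb E\int\Psi_A\prod_{i\ne i_0}d\mathbf r_i$. For any probability measures $\nu_i\le(C/V)\mu_i$ with base points in $\Lambda_0$, it follows that
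$$|w(A)|+V^{1-n}|b(A)|\le(n-2)!\,(C\varepsilon/N)^{n-1}. \tag{A.5}$$

Finally, let $w^s(A)$ be the weight with $\nu_i=\nu_i^s$ for all $i$. If $\Psi_A\ne0$, all paths lie within the distance $3a\sum_i\ell_i$ of $\mathbf r_{i_0}$. The condition that all paths lie in $\Lambda_s$ can therefore be replaced by $\mathbf r_{i_0}\in\Lambda_s$, except in a boundary layer of that thickness. The layer has volume at most $3\eta V\sum_i\ell_i$. Dividing by $\prod_iV_i^s$ then gives
$$|w^s(A)-V_s^{1-n}b(A)|\le\eta\,(n-2)!\,(C\varepsilon/N)^{n-1}. \tag{A.6}$$

## Appendix B

This appendix converts bounds on weights into bounds on $\ln Q_J$. The induction used in the first step is standard for polymer systems and goes back to [19].

Consider arbitrary complex weights with
$$|w(A)|\le(|A|-2)!\,(\delta/N)^{|A|-1}\quad(|A|\ge2),\qquad\delta\le\tfrac1{24}. \tag{B.1}$$
Define $Q_J$ by (A.2), and put
$$\phi_X=\sum_{J\subset X}(-1)^{|X|-|J|}\ln Q_J.$$
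Then $\ln Q_J=\sum_{X\subset J}\phi_X$, and $\phi_X=0$ for $|X|\le1$. Let $n=|X|\ge2$. Let $\phi_X(t)$ be $\phi_X$ evaluated with the weights $t^{|A|-1}w(A)$, and let $\phi_X^{\rm lead}$ be its Taylor coefficient of order $n-1$.

**Lemma.** *All $Q_J$ are non-zero, and*
$$|\phi_X|,\ |\phi_X^{\rm lead}|\le(C\delta n/N)^{n-1},\qquad |\phi_X-\phi_X^{\rm lead}|\le(C\delta n/N)^n. \tag{B.2}$$
*If a second system of weights differs from the first by at most $\eta\le\frac12$ times the bound in (B.1), then its coefficients $\phi'_X$ obey*
$$|\phi_X-\phi_X'|\le\eta\,(C\delta n/N)^{n-1}. \tag{B.3}$$

*Proof.* The proof of (B.2) uses only $\delta\le\frac1{12}$. Put $t_0=N/(6\delta n)\ge2$ and take $|t|\le t_0$. For $i\in J\subset X$, separating the block which contains $i$ gives
$$\frac{Q_J}{Q_{J\setminus i}}=1+\sum_{i\in A\subset J,\ |A|\ge2}t^{|A|-1}w(A)\frac{Q_{J\setminus A}}{Q_{J\setminus i}}.$$
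Suppose inductively that all such ratios for smaller sets lie within $\frac12$ of 1. Then the sum is bounded by
$$\sum_{q\ge2}\binom{n-1}{q-1}(q-2)!\left(\frac2{6n}\right)^{q-1}\le\sum_{q\ge2}3^{1-q}=\frac12,$$
which closes the induction. Thus $Q_J\ne0$, and the branch of the logarithm which vanishes at $w=0$ satisfies $|\ln Q_J|\le|J|\ln2$. Hence $\phi_X(t)$ is analytic for $|t|\le t_0$, with $|\phi_X(t)|\le n2^{n-1}\le4^{n-1}$.

Now expand $\phi_X$ in monomials of the weights. The alternating sum retains only those monomials whose sets have the union $X$. A monomial is also absent if its sets split into two families with disjoint unions, because $Q_J$ factorizes when all other weights are set to zero. The sets of a surviving monomial thus connect $X$, which requires $\sum(|A|-1)\ge n-1$.

Consequently, $\phi_X(t)$ vanishes to order at least $n-1$ at $t=0$. Cauchy's estimate bounds its coefficient of order $q$ by $4^{n-1}t_0^{-q}$, and summation gives (B.2).

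For (B.3), the weights $w+z(w'-w)$ with $|z|\le1/\eta$ satisfy the bound in (B.1) with $2\delta$ in place of $\delta$. The corresponding $\phi_X$ is analytic in $z$ and obeys (B.2). Schwarz's lemma, applied to its difference from the value at $z=0$, yields (B.3). ∎

## Appendix C

This appendix proves (11), (12), (18) and (19).

In the partitioned vessel, put
$$\pi_i^s=\frac{V_i^s}{V_i^1+V_i^2}=x_s+O(\eta),\qquad \nu_i^*=\pi_i^1\nu_i^1+\pi_i^2\nu_i^2.$$
Call particle $i$ *pinned* if $\nu_i$ is $\nu_i^1$ or $\nu_i^2$, and *free* if $\nu_i=\nu_i^*$. By (A.5), the lemma applies with $\delta=C\varepsilon$ to every choice of pinned and free particles, and also to the unpartitioned vessel.

Let $\phi_X^s$ belong to the weights $w^s$. Define $\beta_X$ as the coefficient of $t^{n-1}$ in $\phi_X(t)$ for the weights $b(A)$. From (A.6), (B.2), (B.3) and (9),
$$|\phi_X|,\ |\beta_X|V^{1-n}\le(C\varepsilon n/N)^{n-1},\qquad |\phi_X^s-\beta_XV_s^{1-n}|\le\eta\,(C\varepsilon n/N)^{n-1}. \tag{C.1}$$
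For $s=0$, this proves that $\beta_X$ is the limit (18), because the one-particle factors of (A.1) cancel in the alternating sum.

The number of $n$-element sets containing $q$ given particles is at most $N^{n-q}n^q/n!$, and $n^n\le e^nn!$. For small $\varepsilon_0$, therefore,
$$\sum_{X\supset J,\ n\ge2}n^2\left(\frac{C\varepsilon n}N\right)^{n-1}=\begin{cases}O(\varepsilon),&|J|=1,\\ O(\varepsilon/N),&|J|=2,\\ O(\varepsilon^2/N^2),&|J|=3.\end{cases} \tag{C.2}$$
For $|J|=2$, the terms with $n\ge3$ contribute only $O(\varepsilon^2/N)$. Summing (C.1) over $X$ proves (19).

In the partitioned vessel, a connected cluster lies in a single compartment. If all particles of $A$ are free, then $w(A)=\sum_{s=1,2}w^s(A)\prod_{i\in A}\pi_i^s$. If one of them is pinned in $\Lambda_s$, only the term $s$ remains, and it loses one factor $\pi_i^s$. Now, with $n=|A|$,
$$\sum_{s=1,2}x_s^nV_s^{1-n}=V^{1-n},\qquad x_s^{n-1}V_s^{1-n}=V^{1-n}.$$
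In both cases, $w(A)$ therefore differs from $V^{1-n}b(A)$ by at most a bound of the form (A.6). The lemma gives, with $n=|X|$,
$$|\phi_X-\beta_XV^{1-n}|\le\eta\,(C\varepsilon n/N)^{n-1}\quad\text{if at most one particle is pinned.} \tag{C.3}$$

Let $Q$ denote the integral (A.1) over all $N$ particles, which is linear in each $\nu_i$. Summing over compositions shows that $Z_{1+2}$ equals $\prod_i[z_i(V_i^1+V_i^2)/\lambda_i^3]$ times $Q$ with all particles free. Denoting the corresponding coefficients by $\phi_X^*$, one obtains
$$\frac W{kT}=\sum_i\ln\frac{V_i^0}{V_i^1+V_i^2}+\sum_X(\phi_X^0-\phi_X^*)=O(\eta N)$$
from (C.1)–(C.3). This is the bound on the work in (11).

By the same linearity, the probability of given values $\sigma_J$ is proportional to the product of the corresponding $\pi_j^s$, multiplied by $Q$ with the particles of $J$ pinned accordingly and all others free. Hence
$$g_i(\sigma_J)=\frac1{1+e^{-L_i}},\qquad L_i=\ln\frac{\pi_i^1}{\pi_i^2}+\sum_{X\ni i}\Delta_i\phi_X, \tag{C.4}$$
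where the particles of $J\cup\{i\}$ are pinned.

The coefficient $\phi_X$ depends only on the measures of the particles in $X$. Equations (C.1) and (C.2) thus give
$$|L_i|\le C,\qquad|\Delta_jL_i|\le C\varepsilon/N,\qquad|\Delta_j\Delta_lL_i|\le C\varepsilon^2/N^2. \tag{C.5}$$
For any function $f$ with two bounded derivatives,
$$|\Delta_j\Delta_lf(L)|\le\|f'\|_\infty|\Delta_j\Delta_lL|+\|f''\|_\infty\max|\Delta_jL|\,\max|\Delta_lL|.$$
Applied to $f(L)=1/(1+e^{-L})$, this turns (C.5) into (12).

For $J=\emptyset$, equations (C.2) and (C.3) give $L_i=\ln(x_1/x_2)+O(\eta)$. Therefore $p_i=x_1+O(\eta)$, which completes (11).

## Appendix D

This appendix proves (22). The bound on $K_{ij}$ follows from (C.1) and (C.2).

Let all particles be pinned. By (C.4) and (C.5),
$$\Delta_j\bar g_i=\bar g_i(1-\bar g_i)\,\Delta_jL_i+O(\varepsilon^2/N^2).$$
By (9), (11) and (14), $\langle|\bar g_i-x_1|\rangle=O(\eta)$. Hence
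$$G_{ij}=x_1x_2\langle\Delta_jL_i\rangle+O(\varepsilon\eta/N). \tag{D.1}$$

With all particles pinned, $Q$ factorizes over the compartments, so that
$$\ln Q=\sum_X\Big[\phi_X^1\prod_{l\in X}\sigma_l+\phi_X^2\prod_{l\in X}(1-\sigma_l)\Big].$$
It follows that
$$\Delta_jL_i=\sum_{X\supset\{i,j\}}\Big[\phi_X^1\prod_{l\in X\setminus\{i,j\}}\sigma_l+\phi_X^2\prod_{l\in X\setminus\{i,j\}}(1-\sigma_l)\Big].$$

The average of the first product is a product of $n-2$ conditional probabilities, where $n=|X|$. By (12), each of them differs from the corresponding $p_l$ by at most $n\kappa/N$. By (9) and (11), the average is therefore $x_1^{n-2}+O(n^2\eta)$. Likewise, the second product has the average $x_2^{n-2}+O(n^2\eta)$. Equations (C.1) and (C.2) now give
$$\langle\Delta_jL_i\rangle=\sum_{X\supset\{i,j\}}\beta_X\sum_{s=1,2}V_s^{1-n}x_s^{n-2}+O\!\left(\frac{\varepsilon\eta}N\right)=\frac{K_{ij}}{x_1x_2}+O\!\left(\frac{\varepsilon\eta}N\right).$$
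Inserting this into (D.1) proves (22).
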